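# Counting DNA sequence profiles by peeling cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiah, Puleo and Milenkovic counted the ℓ-gram profiles of constrained words using Ehrhart's theorem and Ehrhart–Macdonald reciprocity. We give a short, self-contained proof of the strongest form of their theorem. Removing cycles from a circulation in a fixed order gives a bijection, after which the count is a sum of products of geometric series. The same bijection gives the leading constant and proves their conjecture on the size of Varshamov profile codes.

## 1. The theorem and its background

Let $S$ be a nonempty set of words of length $\ell$ over a finite alphabet. Its *restricted de Bruijn graph* has as vertices the $(\ell-1)$-grams occurring in $S$, and each word of $S$ is an arc from its prefix to its suffix. A word of length $n\ge\ell$ whose $\ell$-grams all lie in $S$ is a walk with $t=n-\ell+1$ arcs. Its *profile* records how often each arc is used.

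We work with any finite strongly connected digraph $G=(V,S)$ with $S\neq\emptyset$. Loops and parallel arcs are allowed. A *circulation* is a vector $x\in\mathbb R^S$ whose inflow equals its outflow at each vertex. Its *weight* is $|x|=\sum_e x_e$. A *cycle* is a simple directed cycle, identified both with its arc set and with its 0/1 vector. Vector inequalities are entrywise. Put

$$D=|S|-|V|,\qquad r=D+1,\qquad \lambda=\operatorname{lcm}\{|C|: C\text{ a cycle}\}.$$

We study three counts:

- $F(t)$ is the number of integer circulations $u\ge0$ of weight $t$.
- $E(t)$ is the number of integer circulations $u>0$ of weight $t$.
- $P(t)$ is the number of profiles of closed walks of length $t$.

In the notation of [1], these are $|\mathcal F(n;S)|$, $|\mathcal E(n;S)|$ and $|\mathbf p\bar{\mathcal Q}(n;S)|$.

A *quasipolynomial* is a function given by a polynomial on each residue class modulo some $m\ge1$. The least such $m$ is its *period*, and the largest degree of these polynomials is its *degree*. Neither changes when $t$ is replaced by $n$.

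**Theorem 1.**

**(a)** For $t\ge1$, the functions $E,P,F$ are quasipolynomials of degree exactly $D$, with periods dividing $\lambda$. In particular they are $O(t^D)$. Moreover,

$$F(t)\ge P(t)\ge E(t)\ge\binom{t/\lambda-1}{D}\qquad\text{whenever }\lambda\mid t.$$

**(b)** As quasipolynomials, $F(-t)=(-1)^DE(t)$. In particular, $E$ and $F$ have the same period.

The main enumeration theorem of Kiah, Puleo and Milenkovic [1, Theorem IV.3] says that the three counts are $O(n^D)$, and are $\Omega(n^D)$ when $\lambda\mid n-\ell+1$. Their proof also shows that $E$ and $F$ are quasipolynomials of degree $D$ with periods dividing $\lambda$. Part (a) contains all of this. Another version of their paper [2, Theorem III.3] adds that the two periods are equal, which is part (b).

### Previous proofs

Jacquet, Knessl and Szpankowski [3] found the asymptotics for complete digraphs by analytic methods. For unrestricted words over $q$ letters, Karhumäki, Saarela and Zamboni [4] proved the growth order $n^{q^\ell-q^{\ell-1}}$ by elementary means: a rank computation, a box of solutions around a constant circulation, pigeonholing, and a monotonicity lemma. That argument gives neither quasipolynomiality nor a period. Cassaigne et al. [5] proved rationality for the closely related count of $k$-abelian classes, again for unrestricted words.

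The only earlier proof of the full statement that I know is that of [1, 2]. It determines the dimension, relative interior and vertices of a polytope, and then applies Ehrhart's theorem and Ehrhart–Macdonald reciprocity. Those two theorems have elementary proofs [6, 7]. The particularly short one by Beck and Sottile [6] assumes the existence of a suitable triangulation and then counts lattice points in fundamental parallelepipeds.

### What is new

The main contribution is the proof. One greedy bijection (Lemma 2) replaces the polytope lemmas, the triangulation theorem and the parallelepipeds. Part (a) then needs only linear algebra and the binomial series, and does not use reciprocity. No cited result is used in any proof below.

The proof also gives statements not found in [1, 2]. It shows that $P$ is itself a quasipolynomial. Section 4 gives a formula for the leading constant, shows that the gcd of the cycle lengths can replace their lcm in the growth estimate, and proves Conjecture VII.3 of [1].

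### Credit for ideas

Peeling off cycles is the classical proof of flow decomposition [8]. Geometrically, peeling in a fixed order produces a unimodular pulling triangulation, an idea found in Stanley [9]. Other unimodular triangulations of flow cones appear in [10, 11]. The generic shift in Section 3 is the device of Beck and Sottile [6].

## 2. Proof of Theorem 1(a)

Fix any linear order on the cycles of $G$. Call a sequence of cycles $(C_1,\dots,C_k)$ a *pattern* if, for every $i$,

1. $C_i$ is the first among all cycles of $G$ contained in $C_i\cup\dots\cup C_k$, and
2. $C_i$ has an arc $e_i$ lying in none of $C_{i+1},\dots,C_k$.

The empty sequence is a pattern. By condition 2 there are finitely many patterns.

**Lemma 2.** Every real circulation $x\ge0$ has exactly one expression

$$x=a_1C_1+\dots+a_kC_k$$

in which $(C_1,\dots,C_k)$ is a pattern and all $a_i>0$. The cycles of a pattern are linearly independent, and a real combination of them is an integer vector if and only if its coefficients are integers.

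*Proof.* If $x\ne0$, its support contains a cycle, because a vertex entered by the support is also left by it. Let $C_1$ be the first such cycle, and let $a_1$ be the minimum of $x$ on $C_1$. Repeat with $x-a_1C_1$, which has smaller support, until nothing is left. Just before step $i$ the support is $C_i\cup\dots\cup C_k$, which gives condition 1. An arc emptied at step $i$ gives condition 2.

In any expression of the stated kind, condition 1 forces $C_1$ to be the first cycle in the support of $x$, and condition 2 forces $a_1$ to be the minimum of $x$ on $C_1$. Uniqueness follows by induction.

Finally, for arbitrary real $a_j$, the entry of $\sum_j a_jC_j$ at $e_i$ is $a_i$ plus a sum of some of $a_1,\dots,a_{i-1}$. So if the vector is zero, or integral, then so are $a_1,a_2,\dots$ in turn. ∎

**Step 1: each count is a sum over patterns.** For a nonempty pattern $\pi=(C_1,\dots,C_k)$, write $c_i=|C_i|$. By Lemma 2, the number of integer circulations of weight $t$ with pattern $\pi$ is

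$$N_\pi(t)=\#\{a\in\mathbb Z_{>0}^k: a_1c_1+\dots+a_kc_k=t\}.$$

All these circulations have support $C_1\cup\dots\cup C_k$. Hence, for $t\ge1$, each of our counts is a sum of terms $N_\pi(t)$:

- for $F$, over all nonempty patterns;
- for $E$, over the patterns whose union is $S$;
- for $P$, over the nonempty patterns whose union is connected.

The last item is Euler's observation. A closed walk has connected support. Conversely, cycles with connected union can be spliced one at a time, at shared vertices, into a closed walk that goes $a_i$ times around $C_i$. In particular, $E\le P\le F$.

**Step 2: each term is a quasipolynomial.** Since every $c_i$ divides $\lambda$,

$$\sum_{t\ge1}N_\pi(t)z^t=\prod_{i=1}^k\frac{z^{c_i}}{1-z^{c_i}}=\frac{\prod_{i=1}^k(z^{c_i}+z^{2c_i}+\dots+z^{\lambda})}{(1-z^\lambda)^k}.\tag{1}$$

For $0\le s\le k\lambda$ and $t\ge1$, the binomial series gives

$$[z^t]\,\frac{z^s}{(1-z^\lambda)^k}=\begin{cases}\dbinom{(t-s)/\lambda+k-1}{k-1}&\text{if }t\equiv s\pmod\lambda,\\[2mm] 0&\text{otherwise,}\end{cases}\tag{2}$$

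where the binomial coefficient is read as a polynomial in $t$. The first case holds even when $t<s$, since then $(t-s)/\lambda\in\{-1,\dots,-(k-1)\}$ and the polynomial vanishes.

Thus $N_\pi$ is a quasipolynomial of degree at most $k-1$, with period dividing $\lambda$. Keeping only the term $z^{k\lambda}$ of the numerator in (1) gives

$$N_\pi(t)\ge\binom{t/\lambda-1}{k-1}\qquad\text{whenever }\lambda\mid t.\tag{3}$$

**Step 3: the longest patterns have $r$ cycles.** Let $W$ be the space of real circulations. A linear combination of the $|V|$ conservation equations vanishes exactly when its coefficients agree at the two ends of every arc, that is, when they are all equal. So $\dim W=|S|-(|V|-1)=r$. By independence, every pattern has at most $r$ cycles. Call a pattern *full* if it has exactly $r$.

By strong connectivity every arc lies on a cycle, so the sum of all cycles is positive. The positive circulations therefore form a nonempty open subset of $W$. By Lemma 2 this set is covered by the spans of the patterns. Finitely many proper subspaces cannot cover it, so a full pattern exists. Every full pattern has union $S$, because its span $W$ contains a positive vector.

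By Steps 1 and 2, the functions $E,P,F$ are quasipolynomials of degree at most $r-1=D$, with periods dividing $\lambda$. A full pattern contributes to all three. So (3) gives the stated lower bound and shows that the degree is exactly $D$. ∎

## 3. Proof of Theorem 1(b)

Let $Z$ be the group of integer circulations. Consider the subspaces spanned by fewer than $r$ cycles, together with all their translates by elements of $Z$. These countably many sets have measure zero in $W$. We can therefore choose a circulation $w$ outside all of them with $0<w_e<1$ for every arc $e$. For $u\in Z$,

$$u\ge0\iff u+w\ge0,\qquad\qquad u>0\iff u-w\ge0.$$

Neither $u+w$ nor $u-w$ is a combination of fewer than $r$ cycles. So, by Lemma 2, $u\pm w\ge0$ holds exactly when $u\pm w$ is a positive combination of a full pattern, and that pattern is then unique.

Fix a full pattern and write $w=\sum\theta_iC_i$ and $u=\sum a_iC_i$. By Lemma 2, as $u$ ranges over $Z$, the vector $a$ ranges over $\mathbb Z^r$. No $\theta_i$ is an integer, by the choice of $w$. Hence

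$$a_i+\theta_i>0\iff a_i\ge-\lfloor\theta_i\rfloor,\qquad\qquad a_i-\theta_i>0\iff a_i\ge\lfloor\theta_i\rfloor+1.$$

Summing geometric series, with $c_i$ and $\theta_i$ depending on the pattern, gives

$$\widehat F(z):=\sum_{t\ge0}F(t)z^t=\sum_{\pi\text{ full}}\prod_{i=1}^r\frac{z^{-c_i\lfloor\theta_i\rfloor}}{1-z^{c_i}},$$

$$\widehat E(z):=\sum_{t\ge1}E(t)z^t=\sum_{\pi\text{ full}}\prod_{i=1}^r\frac{z^{c_i(\lfloor\theta_i\rfloor+1)}}{1-z^{c_i}}.$$

Replacing $z$ by $1/z$ turns each factor in the second line into minus the corresponding factor in the first. So $\widehat F(z)=(-1)^r\widehat E(1/z)$ as rational functions.

It remains to read off coefficients. By (1), there are integers $h_1,\dots,h_{r\lambda}$ such that

$$\widehat E(z)=\frac{\sum_s h_sz^s}{(1-z^\lambda)^r},\qquad\text{and hence}\qquad\widehat F(z)=\frac{\sum_s h_sz^{r\lambda-s}}{(1-z^\lambda)^r}.$$

By (2), with congruences taken modulo $\lambda$,

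$$E(t)=\sum_{s\equiv t}h_s\binom{(t-s)/\lambda+D}{D},\qquad F(t)=\sum_{s\equiv-t}h_s\binom{(t+s)/\lambda-1}{D}.$$

The identity $\binom{-x-1}{D}=(-1)^D\binom{x+D}{D}$ now gives $F(-t)=(-1)^DE(t)$. Since $t\mapsto-t$ permutes the residue classes of every modulus, the two periods are equal. ∎

## 4. The leading constant and the conjecture on codes

Theorem 1 is now proved. This section draws a further consequence from Lemma 2.

Let $g$ be the gcd of the cycle lengths. By Lemma 2, all three counts vanish unless $g\mid t$. Put

$$\kappa=\frac{g}{D!}\sum_{\pi\text{ full}}\frac1{c_1c_2\cdots c_r}>0.$$

Let $p$ be a positive integer and $H$ an integer $d\times|S|$ matrix, and define

$$K=\{Hu\bmod p:\ u\in Z,\ |u|=0\}\subseteq(\mathbb Z/p\mathbb Z)^d.$$

The integer circulations of weight zero form a free abelian group of rank $D$, so $|K|\le p^{\min(d,D)}$.

**Theorem 3.** Let $t\to\infty$ through multiples of $pg$. Among the vectors $u$ counted by any one of $E(t),P(t),F(t)$, the number with $Hu\equiv0\pmod p$ is

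$$\frac{\kappa}{|K|}\,t^D+O(t^{D-1}).$$

In particular, taking $p=1$, each of $E(t),P(t),F(t)$ equals $\kappa t^D+O(t^{D-1})$ when $g\mid t$.

*Proof.* Patterns that are not full contribute $O(t^{D-1})$. Fix a full pattern. Its cycles form a $\mathbb Z$-basis of $Z$. Since $Z$ also contains every cycle, the weights of its elements are exactly the multiples of $g$.

Put $M=p\lambda$. For $u=\sum a_iC_i$ with all $a_i\ge1$, write

$$a_i=b_i+m_iM/c_i,\qquad 1\le b_i\le M/c_i,\quad m_i\ge0.$$

Regard $b$ as an element of the group $B=\prod_i\mathbb Z/(M/c_i)\mathbb Z$. The pair $(|u|\bmod M,\ Hu\bmod p)$ depends only on $b$, and it defines a homomorphism from $B$ onto

$$I=\{(|v|\bmod M,\ Hv\bmod p):v\in Z\}.$$

The first coordinate takes $M/g$ values on $I$. The elements with first coordinate zero form $\{0\}\times K$: if $M$ divides $|v|$, then subtracting $(|v|/c_1)C_1$ makes the weight zero without changing $v$ modulo $p$. Hence $|I|=M|K|/g$.

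If $pg\mid t$, then $(t\bmod M,\,0)\in I$, as one sees by taking $p$ times an integer circulation of weight $t/p$. The number of $b$ mapping to this element is

$$\frac{|B|}{|I|}=\frac{gM^D}{|K|\,c_1\cdots c_r}.$$

For each such $b$, the equation $|u|=t$ reads $m_1+\dots+m_r=(t-\sum b_ic_i)/M$. It has $t^D/(M^DD!)+O(t^{D-1})$ nonnegative solutions. Multiply these two counts and sum over the full patterns. ∎

The case $p=1$ extends [1, Corollary V.6], which assumes that $G$ has a loop and hence that $g=1$. For the full de Bruijn graph, $\kappa$ is the constant $c(q,\ell)$ tabulated in [1].

For their Varshamov codes, the authors of [1] take a prime $p>|S|$. They define $c(H,S)$ as the leading coefficient of the number of positive integer circulations of weight $t$ with $Hu\equiv0\pmod p$, for $t$ divisible by $\operatorname{lcm}(p,\lambda)$. Every cycle is shorter than $p$, so this modulus is $p\lambda$, a multiple of $pg$. Theorem 3 therefore gives

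$$c(H,S)=\frac{\kappa}{|K|}\ge\frac{\kappa}{p^{\min(d,D)}}\ge\frac{\kappa}{p^d}.$$

This recovers their bound on code sizes [1, Theorem VI.3] and proves their Conjecture VII.3, that $c(H,S)\ge c(q,\ell)/p^d$.

**Example.** Let $S=\{0,1\}^3$, so that $D=4$ and $g=1$. Order the six cycles as follows: the two loops, the two triangles, the 2-cycle, the 4-cycle. There are two full patterns, with cycle lengths $(1,1,3,3,2)$ and $(1,1,3,3,4)$. Hence

$$\kappa=\frac1{24}\left(\frac1{18}+\frac1{36}\right)=\frac1{288},$$

in agreement with [1, Table I]. For $p=17$ and $d=4,5,6$, Table III of [1] lists $c(H,S)=1/24054048=\kappa/17^4$, which attains our bound.
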